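\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fn}{\mathfrak{n}}
\def\Im{\mathop{\rm Im}\nolimits}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{\bf Locality of symmetries generated by arbitrary weakly nonlocal
recursion operators:\\ a finite test and an algebraic criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a weakly nonlocal matrix
operator to generate an infinite sequence of local functions from a given
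seed. Such a sequence exists as soon as its first $N$ members do, where $N$
is an explicit function of the size of the operator and of the differential
order $m$ of the data. Nothing is assumed about hereditariness, homogeneity,
the leading coefficient or the covectors in the nonlocal part. The number $N$
is linear in $m$, and this rate of growth is optimal. The result extends to
operators in Guthrie's form, and it makes locality decidable for rational
coefficients. When the leading coefficient is invertible, we also obtain an
exact algebraic criterion that involves no iteration.
\end{abstract}

\section{Introduction}

Recursion operators, introduced by Olver \cite{olv}, are the standard means of
producing integrable hierarchies in (1+1) dimensions. Most of them contain
integrations, so it has to be proved that their iterates stay in the algebra
$\cA$ of local functions of $x,t,u,u_1,u_2,\dots$.

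For one dependent variable the typical operator is \emph{weakly nonlocal}:
\begin{equation}\label{rosc}
\fR=\sum_{i=0}^r a_iD^i+\sum_{\alpha=1}^p G_\alpha D^{-1}\circ\gamma_\alpha ,
\qquad a_i,G_\alpha,\gamma_\alpha\in\cA ,
\end{equation}
where $D$ is the total $x$-derivative. The step from $Q_j$ to
$Q_{j+1}=\fR(Q_j)$ requires $\gamma_\alpha Q_j\in\Im D$ for all $\alpha$.
Thus there are infinitely many conditions to check.

They were established by Adler \cite{adl} for certain operators coming from
zero-curvature representations, and by Olver \cite{olvbih} and Dorfman
\cite{dor} for classes of bi-Hamiltonian systems. The Hamiltonian approach was
carried further in \cite{bdk,dk,wang}. Sanders and Wang \cite{sw} treated
homogeneous hereditary operators. Sergyeyev \cite{s04} removed homogeneity,
and in some cases hereditariness. He assumed instead that the $\gamma_\alpha$
are combinations of variational derivatives of canonical densities, together
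with conditions on leading coefficients in the matrix case.

The result closest to ours is Theorem~1 of Sergyeyev \cite{s05}. It says that
locality of $\fR(Q_0)$ implies that of all $\fR^j(Q_0)$, provided that $\fR$
is hereditary, $L_{Q_0}(\fR)=0$, $L_{G_\alpha}(\gamma_\beta)=0$, and all
$\gamma_\alpha$ and $\fR^\dagger(\gamma_\alpha)$ are variational derivatives.
Later Carpentier \cite{car} proved locality for scalar hereditary operators
with variational $\gamma_\alpha$ that respect a parity grading.

All these conditions are sufficient ones, and all rest on some geometric
structure of $\fR$. We show that a finite test exists for \emph{every}
operator and \emph{every} seed. In the scalar case it reads as follows.

\begin{theo}\label{th_sc}
Let $\fR$ have the form (\ref{rosc}) with $r,p\ge1$, where $a_r$ may vanish.
Let $a_i,G_\alpha,\gamma_\alpha$ and $Q_0$ depend only on $x,t,u,\dots,u_m$.
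Put $d=r+p+1$ and $N=6(m+d^2)d^{p+8}$.

If the first $N$ steps $Q_{j+1}=\fR(Q_j)$ can be carried out in $\cA$, then,
for a suitable choice of integration constants, $\fR^j(Q_0)$ is local for all
$j\in\mathbb{N}$.
\end{theo}

This is a special case of Theorem~\ref{th_main}, which covers any number of
dependent variables and more general nonlocalities. The examples of Section~5
show that no test of this kind can use fewer than $m+1$ steps. We do not claim
that the dependence on $d$ and $p$ is optimal, and $N$ is far too large for
direct iteration. For concrete operators we therefore give a second necessary
and sufficient condition, Theorem~\ref{th_alg}. Of the hypotheses of
\cite[Theorem~4]{s04} it retains only $r>0$ and $\det a_r\ne0$. Commutativity
of the $Q_j$ is a separate question, which we do not address.

The proof encodes the recursion in a linear ODE with a parameter $z$. The
obstructions to locality are power series in $z$, in general transcendental.
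We show that they can be conjugated into algebraic functions of bounded
degree, and a nonzero algebraic function cannot vanish to a very high order.
The tools we borrow are the characteristic elements and cyclic bases of Marvan
\cite{mar} and Sakovich \cite{sak}, the Hukuhara--Turrittin reduction
\cite{was}, the idea of Ramis' exponential torus \cite{ps}, and Liouville's
norm argument.

\section{Preliminaries}

Fix a product of discs in the complex variables $x,t,u^a_i$, where
$a=1,\dots,s$ and $i\ge0$. Let $\cA_m$ consist of the holomorphic functions on
it that do not depend on $u^a_i$ for $i>m$. Put $\cA=\bigcup_m\cA_m$, and let
$K$ be its field of fractions. As usual, our statements are local: finitely
many discs may be replaced by smaller ones. All members of an infinite
sequence will be defined on one and the same domain. We write
$D=\p/\p x+\sum u^a_{i+1}\p/\p u^a_i$ and
$f'[X]=\sum(\p f/\p u^a_i)D^i(X^a)$. The kernel of $D$ in $K$ consists of
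functions of $t$.

Let $\tilde K$ be a differential closure of $(K,D)$. It is algebraically
closed, and every linear ODE system over it has a full set of solutions in it.
Let $\bF=\bigcup_\nu\tilde K((z^{1/\nu}))$ be the field of Puiseux series,
with $Dz=0$. Denote by $v$ the order in $z$, and put $\cO=\{f:v(f)\ge0\}$. For
a matrix, $v$ is the minimum over the entries. Note that $v(Df)\ge v(f)$. We
write $f\equiv g$, with no modulus, if $v(f-g)>0$. Solving term by term, we
see that:
\begin{itemize}
\item if $\theta\in\cO$, then $D-\theta$ is surjective on $\bF$ and has a
nonzero kernel;
\item if $\theta\notin\cO$, then $D-\theta$ is bijective on $\bF$, and
$v((D-\theta)^{-1}f)=v(f)-v(\theta)$.
\end{itemize}

We consider operators in Guthrie's form \cite{gut},
\begin{equation}\label{ro}
\fR=\fE+G\,(D-\Omega)^{-1}\circ\Gamma,\qquad \fE=\sum_{i=0}^ra_iD^i .
\end{equation}
Here $a_i,G,\Gamma,\Omega$ are matrices over $\cA_m$ of sizes $s\times s$,
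$s\times p$, $p\times s$, $p\times p$. Zero coefficients are allowed, so we
take $r,p\ge1$. Weakly nonlocal operators are those with $\Omega=0$.
Throughout, $Q_0\in\cA_m^s$ and
$$d=rs+p+1\ge3 .$$

We call $Q_0,\dots,Q_k\in\cA^s$ a \emph{local chain of length} $k$ if there
are $w_j\in\cA^p$ with
\begin{equation}\label{chain}
Dw_j=\Omega w_j+\Gamma Q_j,\qquad Q_{j+1}=\fE(Q_j)+Gw_j,\qquad 0\le j<k .
\end{equation}
Infinite local chains are defined in the same way.

We may assume that $Q_0=Ge$ for a constant vector $e$ with $\Omega e=0$. To
achieve this, append the column $Q_0$ to $G$, pad $\Gamma$ and $\Omega$ with
zeros, and let $e$ be the new basis vector. Let $q\le p+1$ be the resulting
number of columns of $G$. For the series $Q=\sum z^{j+1}Q_j$ and
$w=e+\sum z^{j+1}w_j$, relations (\ref{chain}) become
\begin{equation}\label{sys}
Q=z(\fE(Q)+Gw),\qquad Dw=\Omega w+\Gamma Q .
\end{equation}
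A chain of length $k$ gives a solution modulo $z^{k+1}$. Conversely, an exact
solution over $\cA[[z]]$ with $w\equiv e$ gives an infinite local chain.
Indeed, the appended component of $w$, if there is one, depends only on $t$
and $z$, and we can divide by it.

The equations
$$
Y_0=z\Big(\sum_{i=0}^ra_iY_i+G\Big),\qquad Y_{i+1}=DY_i+Y_i\mu,\qquad
\mu=\Omega+\Gamma Y_0
$$
determine recursively $s\times q$ matrices $Y_i$ over $z\cA[[z]]$ and a matrix
$\mu\in\Mat_q(\cA[[z]])$. Over $\cO$, system (\ref{sys}) is equivalent, both
exactly and modulo any $z^k$, to
\begin{equation}\label{slow}
Q=Y_0w,\qquad Dw=\mu w .
\end{equation}
Indeed, $Dw=\mu w$ gives $D^i(Y_0w)=Y_iw$, so (\ref{slow}) implies
(\ref{sys}). Conversely, if (\ref{sys}) holds and $Q=Y_0w$ modulo $z^l$, then
$Dw=\mu w$ modulo $z^l$. The first equation of (\ref{sys}) then gives $Q=Y_0w$
modulo $z^{l+1}$. Note that $Dw=\mu w$ has a fundamental matrix over
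$\tilde K[[z]]$.

\begin{lem}\label{l_form}
There is a subvector $\psi$ of $\varphi=(Q,DQ,\dots,D^{r-1}Q,w)$, of length
$n\le d$, such that (\ref{sys}) is equivalent to
$$D\psi=M\psi,\qquad \varphi=T\psi .$$
The entries of $M$ and $T$ are fractions with a common denominator $\delta$.
Their numerators and $\delta$ lie in $\cA_{m+d-1}[z]$ and have degree at most
$d^2$. In particular, $v(M),v(T)\ge-d^2$.
\end{lem}
\noindent{\it Proof.}
Write (\ref{sys}) as a square system $B_1D\varphi=B_0\varphi$, with $B_0,B_1$
of degree at most one in $z$. At $z=0$ it is block triangular with diagonal
blocks $\pm1$ and $D-\Omega$. Hence its rows are independent over $K(z)[D]$.

If $B_1$ is singular, replace one equation by a combination of the equations
that contains no derivatives. This combination is nonzero by independence. Use
it and its derivative to eliminate one unknown from the other equations. We
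obtain a smaller square first-order system with independent rows. Repeat until
the leading matrix is invertible. There are at most $d-1$ steps, because
(\ref{sys}) has nonzero solutions. This yields $\psi$, $M$ and $T$.

The resulting relations lie in the $K(z)$-span of the original equations and
their first $d-1$ derivatives. These are at most $d^2$ linear forms in
$\varphi,D\varphi,\dots$, with coefficients of degree at most one in
$\cA_{m+d-1}[z]$. No nonzero form in the span involves $\psi$ alone, since
$D\psi=M\psi$ has a fundamental matrix in some extension of $K(z)$. So there
is a nonzero minor $\delta$ of maximal size that avoids the columns of $\psi$.
Each of our relations has exactly one nonzero coefficient outside these
columns, and it equals $1$. Cramer's rule now gives the claim. $\square$

\medskip
Let $\iota$ consist of those rows of the block column
$(Y_0;\dots;Y_{r-1};1)$ that correspond to $\psi$. Let $T_w$ consist of those
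rows of $T$ that correspond to $w$. By (\ref{slow}),
\begin{equation}\label{iota}
v(\iota)\ge0,\qquad T_w\iota=1,\qquad D\iota+\iota\mu=M\iota ,
\end{equation}
and $\Im\iota$ is the $\bF$-span of all solutions of $D\psi=M\psi$ in $\bF^n$.

Put $\nabla=D-[M,\cdot\,]$ and $\nabla_\mu=D-[\mu,\cdot\,]$. The
\emph{characteristic elements} \cite{mar,sak} of the two systems are
$$
C_a=\sum_i(-\nabla)^i\frac{\p M}{\p u_i^a},\qquad
c_a=\sum_i(-\nabla_\mu)^i\frac{\p\mu}{\p u_i^a}.
$$
The second sum is finite modulo each power of $z$. Let $\fL$ be the
$K(z)$-span of all $\nabla^jC_a$, and put
$$\cN=\{w\in K[[z]]^q:\ (\nabla_\mu^jc_a)\,w=0\ \mbox{ for all } j,a\}.$$

Let $X^a$ be differential indeterminates. Integration by parts gives
\begin{equation}\label{parts}
\mu'[X]=\nabla_\mu(\sigma[X])+\sum_ac_aX^a,\qquad
\sigma[X]=\sum_{a,i}\sigma_{a,i}D^i(X^a),
\end{equation}
with $\sigma_{a,i}$ over $\cA[[z]]$. The same holds for $M$, $\nabla$ and
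$C_a$ over $K(z)$. Such decompositions are unique in a strong sense. Let
$f[X]$ be a vector series whose coefficients are finite linear forms in the
$D^i(X^a)$. Let $g_a$ be independent of $X$, and let $B$ be a matrix over
$\cO$. Then
\begin{equation}\label{uniq}
v\Big((D+B)f[X]+\sum_a g_aX^a\Big)=\min\big(v(f),\min_av(g_a)\big).
\end{equation}
To see this, take the lowest power of $z$ and then the highest derivative of
$X$ in its coefficient.

\begin{lem}\label{l_obs}
Let $w\in\cA[[z]]^q$ satisfy $Dw=\mu w$ modulo $z^k$.

(i) We have $(\nabla_\mu^jc_a)w=0$ modulo $z^k$ for all $j,a$.

(ii) The module $\cN$ has a basis of exact solutions in $\cA[[z]]^q$. If $w$
agrees modulo $z^k$ with an element of $\cN$, then it agrees modulo $z^k$ with
an exact solution in $\cA[[z]]^q$.
\end{lem}
\noindent{\it Proof.}
Put $\p=D-\mu$ and $\p_Xy=y'[X]-\sigma[X]y$. By (\ref{parts}),
$$[\p,\p_X]=\sum_ac_aX^a .$$
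Thus $\p(\p_Xw)=\sum c_awX^a$ modulo $z^k$, and (\ref{uniq}) gives $c_aw=0$
modulo $z^k$. Applying $\p$ repeatedly proves (i).

The modules $\cN$ and $K[[z]]^q/\cN$ are free, and $\p$ preserves $\cN$. The
map $\cN\to K[[z]]^q/\cN$ induced by $\p_X$ is $K[[z]]$-linear. It commutes
with $\p$, because the $c_a$ annihilate $\cN$. By (\ref{uniq}), applied to its
matrix, this map is zero. So all the operators
$\p_{a,i}=\p/\p u^a_i-\sigma_{a,i}$ preserve $\cN$.

For a second set of indeterminates $\tilde X$, the operator
$[\p_X,\p_{\tilde X}]$ on $\cN$ is again linear and commutes with $\p$. It
vanishes for the same reason, so the $\p_{a,i}$ commute on $\cN$. The relation
$[\p,\p_X]=0$ on $\cN$ means that $[\p_{a,i},\p]=\p_{a,i-1}$, where
$\p_{a,-1}=0$. Hence the $\p_{a,i}$ also commute with
$\p-\sum u^a_{i+1}\p_{a,i}$. We have obtained a flat connection on $\cN$ in
the variables $x,u_i^a$, with $t$ as a parameter.

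Define $\cN$ by finitely many independent equations over $\cA[[z]]$, and
choose a maximal minor of least order in $z$. Shrink the domain so that the
lowest coefficient of this minor has no zeros. Cramer's rule gives a basis
matrix of $\cN$ over $\cA[[z]]$ that contains an identity block. In this basis
the connection has coefficients in $\cA[[z]]$, and modulo each $z^l$ it
involves finitely many variables. By the Frobenius theorem it has a unique
parallel frame modulo $z^l$ that equals the identity when $x$ and the $u^a_i$
are at the centres of their discs. These frames are compatible as $l$ varies.
They give a basis matrix $W$ of $\cN$ over $\cA[[z]]$ that satisfies $\p W=0$
and has a left inverse over $\cA[[z]]$.

Finally, let $w=Wc$ modulo $z^k$. Modulo $z^k$, the vector $c$ has
coefficients in $\cA$ and satisfies $Dc=0$. Truncating $c$ gives the required
exact solution. $\square$

\begin{lem}\label{l_split}
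Let $b=2d^3$. There are $P\in\GL_n(\bF)$ and $\Theta\in\Mat_n(\bF)$ such that:

(i) $v(P),v(P^{-1})\ge-b/2$, and $P^{-1}\Theta P$ is diagonal with entries in
$\tilde K$;

(ii) $[\Theta,\mathfrak{M}]\subset\mathfrak{M}$ for every $\nabla$-stable
subspace $\mathfrak{M}\subset\Mat_n(\bF)$;

(iii) $\ker\Theta=\Im\iota$. If $\pi$ is the projector onto $\ker\Theta$ along
$\Im\Theta$ and $\hat\pi=T_w\pi$, then $\pi=\iota\hat\pi$ and
\begin{equation}\label{cC}
\nabla_\mu^jc_a=\hat\pi\,(\nabla^jC_a)\,\iota .
\end{equation}
\end{lem}
\noindent{\it Proof.}
We first recall why every scalar operator $L=\sum b_iD^i$ of positive order
over $\bF$ has a right factor of order one, cf.\ \cite{was}. Suppose that the
symbol $\sum b_i\xi^i$ has a root in $\cO$. Then the lowest-order part of $L$
in $z$ has positive order in $D$. So $Ly=0$ can be solved term by term with
$y\neq0$, and $D-Dy/y$ is a factor.

Otherwise, let $cz^{-\kappa}$, $\kappa>0$, be the leading term of a root with
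the greatest $v$, and let $l$ roots share this term. Apply the automorphism
$D\mapsto D+cz^{-\kappa}$. If $D$ is assigned the order $-\kappa$, then terms
with derivatives of $c$ have higher order. Hence the new symbol has exactly
$l$ roots with $v>-\kappa$. On repeating this step, $\kappa$ decreases and $l$
does not increase. If $l$ stays the same, the chosen leading term is common to
all roots with the greatest $v$. It is then Galois invariant and needs no new
root of $z$. So the denominators of the $\kappa$'s are bounded, and we reach
the first case in finitely many steps.

Consequently all simple $\bF[D]$-modules of finite dimension are
one-dimensional, and $D-M$ preserves a full flag in $\bF^n$. Choose
$P_0\in\GL_n(\cO)$ adapted to this flag. Then
$\tilde M=P_0^{-1}MP_0-P_0^{-1}DP_0$ is upper triangular, and
$v(\tilde M)\ge-h$ with $h=d^2$. Let $\theta_i$ be its diagonal entries.
Choose an additive map $\ell:\bF\to\tilde K$ that vanishes on $\cO$ and on no
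$\theta_i\notin\cO$. A suitable $\mathbb{Q}$-linear functional on $\bF/\cO$
will do.

We seek an upper unitriangular $S$ and an upper triangular $\hat M$ with
$DS=\tilde MS-S\hat M$. Then $\hat M_{ii}=\theta_i$, and for $i<j$ we need
\begin{equation}\label{rec}
(D-\theta_i+\theta_j)S_{ij}+\hat M_{ij}
=\tilde M_{ij}+\sum_{i<l<j}(\tilde M_{il}S_{lj}-S_{il}\hat M_{lj}).
\end{equation}
If $\ell(\theta_i)=\ell(\theta_j)$, put $S_{ij}=0$. Otherwise
$\theta_i-\theta_j\notin\cO$; put $\hat M_{ij}=0$ and solve for $S_{ij}$. By
induction on $j-i$, the $(i,j)$ entries of $S$ and $\hat M$ have
$v\ge-h(j-i)$. The same then holds for $S^{-1}$. So (i) holds for
$$P=P_0S,\qquad
\Theta=P\diag(\ell(\theta_1),\dots,\ell(\theta_n))P^{-1}.$$

The eigenspaces of $\Theta$ are stable under $D-M$, so those of
$[\Theta,\cdot\,]$ are stable under $\nabla$. The eigenspace of
$[\Theta,\cdot\,]$ with eigenvalue $\alpha$ has composition factors
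$D-\theta$ with $\ell(\theta)=\alpha$. If $D-\theta$ and $D-\tilde\theta$
define isomorphic modules, then $\theta-\tilde\theta=Df/f\in\cO$ for some $f$.
Thus different eigenspaces have no common composition factor. Every
$\nabla$-stable subspace is therefore the sum of its intersections with them,
which proves (ii).

The diagonal entries of $\hat M$ lie in $\cO$ on $\ker\Theta$ and outside
$\cO$ on $\Im\Theta$. Hence $\ker\Theta$ is spanned by solutions of
$D\psi=M\psi$, and $\Im\Theta$ contains no nonzero solution. So
$\ker\Theta=\Im\iota$, $\pi=\iota\hat\pi$ and $\hat\pi\iota=1$. Since $\pi$
commutes with $D-M$, we have
$\nabla_\mu(\hat\pi A\iota)=\hat\pi(\nabla A)\iota$ for every matrix $A$.
Differentiating the last equation of (\ref{iota}) along $X$ and multiplying by
$\hat\pi$, we get
$$\mu'[X]=\hat\pi M'[X]\iota-\nabla_\mu(\hat\pi\,\iota'[X]).$$
Now (\ref{parts}), its analogue for $M$, and (\ref{uniq}) give
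$c_a=\hat\pi C_a\iota$. This implies (\ref{cC}). $\square$

\medskip
The next lemma allows us to replace $\Theta$ by an approximation.

\begin{lem}\label{l_rig}
Let $P,\Theta$ satisfy (i)--(iii) of Lemma~\ref{l_split} for some $b\ge0$. Let
$\mathfrak{M}\subset\Mat_n(\bF)$ be a $\nabla$-stable subspace, and suppose
that $[Z,\mathfrak{M}]\subset\mathfrak{M}$ and $v(Z-\Theta)>2b$.

Then $q$ eigenvalues of $Z$ have $v>0$, and the others have $v=0$. The
spectral projector $\pi_Z$ of the first group satisfies $Z\pi_Z\equiv0$.
Moreover, there is a matrix $g\equiv1$ with
$$g^{-1}\mathfrak{M}g=\mathfrak{M},\qquad \pi_Z=g\pi g^{-1}.$$
\end{lem}
\noindent{\it Proof.}
We work in a complete field $\tilde K((z^{1/\nu}))$ that contains all the
data. Conjugation by $P^{\pm1}$ lowers $v$ by at most $b$. In the basis $P$,
the matrix $\Theta$ is diagonal over $\tilde K$, and $Z=\Theta+\Delta$ with
$v(\Delta)\ge\varepsilon$ for some $\varepsilon>b$.

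The Lie algebra $\fn=\{B:[B,\mathfrak{M}]\subset\mathfrak{M}\}$ contains
$\Theta$, so it is a sum of eigenspaces of $[\Theta,\cdot\,]$. Hence
$\Delta=\Delta_0+[B,\Theta]$ with $\Delta_0,B\in\fn$, $[\Delta_0,\Theta]=0$
and $v(B)=v([B,\Theta])\ge\varepsilon$. The matrix $\exp B$ normalizes
$\mathfrak{M}$ and $\fn$, and
$$v\big(\exp(-B)\,Z\exp(B)-\Theta-\Delta_0\big)\ge v(B)+\varepsilon .$$
Repeat this step. The product of the exponentials converges to a matrix $g$
that normalizes $\mathfrak{M}$ and satisfies
$$g^{-1}Zg=\Theta+\Delta_\infty,\qquad[\Delta_\infty,\Theta]=0,\qquad
v(g-1),\,v(\Delta_\infty)\ge\varepsilon .$$
This gives the statement on eigenvalues, $\pi_Z=g\pi g^{-1}$, and
$Z\pi_Z=g\Delta_\infty\pi g^{-1}$. Since $\varepsilon>b$, in the original
basis we have $g\equiv1$ and $Z\pi_Z\equiv0$. $\square$

\section{The main result}

\begin{theo}\label{th_main}
Let $\fR$ be any operator of the form (\ref{ro}) with coefficients in $\cA_m$,
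and let $Q_0\in\cA_m^s$. Put $d=rs+p+1$ and
$$N=6(m+d^2)\,d^{\,p+8}.$$

If $k\ge0$ and $Q_0,\dots,Q_{k+N}$ is a local chain, then $Q_0,\dots,Q_k$ is
the beginning of an infinite local chain. In particular, $Q_0$ starts an
infinite local chain if and only if it starts one of length $N$.
\end{theo}
\noindent{\it Proof.}
We shall prove the following statement for every $l\ge1$.
\begin{itemize}
\item[$(*)$] If $w\in K[[z]]^q$ and $(\nabla^j_\mu c_a)w=0$ modulo $z^{l+N}$
for all $a$ and all $j<d^2$, then $w$ agrees modulo $z^l$ with an element of
$\cN$.
\end{itemize}
This suffices. The given chain yields a solution $w$ of $Dw=\mu w$ modulo
$z^{k+N+1}$. By Lemma~\ref{l_obs} and $(*)$, it agrees modulo $z^{k+1}$ with
an exact solution over $\cA[[z]]$. The corresponding infinite chain has the
same $w_0,\dots,w_{k-1}$, and hence the same $Q_0,\dots,Q_k$.

\smallskip
{\it Step 1: a polynomial basis of $\fL$.}
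Say that a matrix $A$ has level $i$ if $\delta^iA$ is polynomial in $z$ of
degree at most $id^2$. The partial derivatives of $M$ have level $2$, and
$\nabla$ raises the level by one. As $\dim\fL\le d^2$, the space $\fL$ is
spanned by the $\nabla^jC_a$ with $j<d^2$. These have level $m+d+d^2$.
Multiplying by a power of $\delta$, we select from them a basis
$A_1,A_2,\dots$ of polynomial matrices of degree at most
$$H=2d^2(m+d^2).$$
We use the same letter $\fL$ for its $\bF$-span. A nonzero maximal minor of
this basis has degree, and hence order, at most $d^2H$. So every $A\in\fL$
with $v(A)\ge0$ is a combination of the $A_i$ whose coefficients have
$v\ge-d^2H$.

\smallskip
{\it Step 2: a polynomial approximation of $\Theta$.}
Let $\fn=\{Z:[Z,\fL]\subset\fL\}$. The condition $[Z,A_i]\in\fL$ is expressed
by the vanishing of bordered minors. Thus $\fn$ is defined by linear equations
in at most $d^2$ unknowns, with polynomial coefficients of degree at most
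$d^2H$. Solve an independent set of them by Cramer's rule, using a maximal
minor of least order, and divide out the common power of $z$. This gives an
$\cO$-basis of $\fn\cap\Mat_n(\cO)$ made of polynomial matrices of degree at
most $d^4H$.

By Lemma~\ref{l_split}, $z^b\Theta$ lies in $\fn\cap\Mat_n(\cO)$. Expand it in
this basis and drop all powers of $z$ above $3b$ from the coefficients. Call
the result $\tilde Z$. Its entries lie in a polynomial ring
$\mathcal{R}=\tilde K[z^{1/\nu}]$, and their degree in $z$ is at most
$$3b+d^4H\le(d^4+1)H .$$
The matrix $Z=z^{-b}\tilde Z$ satisfies the hypotheses of Lemma~\ref{l_rig}
with $\mathfrak{M}=\fL$. Let $g$ and $\pi_Z$ be as in that lemma.

\smallskip
{\it Step 3: a Liouville inequality.}
Let $\kappa_1,\dots,\kappa_{n-q}$ be the eigenvalues of $\tilde Z$ of order
$b$, counted with multiplicity. Then
$$
\Pi:=\prod_i(\tilde Z-\kappa_i)=z^{b(n-q)}U\pi_Z,\qquad
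U=\prod_i(Z\pi_Z-z^{-b}\kappa_i).
$$
The matrix $U$ commutes with $\pi_Z$. It lies in $\GL_n(\cO)$, because
$Z\pi_Z\equiv0$. Let $\mathcal{S}$ be the block column formed by all
$\Pi A_i\Pi$. Its entries lie in $\cO$, and its rank $\rho$ is at most $q$.
Let $\Phi$ be a nonzero $\rho\times\rho$ minor of $\mathcal{S}$, with $\Phi=1$
if $\rho=0$.

The minor $\Phi$ is a symmetric polynomial in the $\kappa_i$ over
$\mathcal{R}$. It is therefore integral over $\mathcal{R}$ and has at most
$\binom nq$ conjugates over the field of fractions of $\mathcal{R}$. All of
them lie in $\cO$. At $z=\infty$, every eigenvalue of $\tilde Z$ has degree at
most $(d^4+1)H$. So every conjugate of $\Phi$ has degree at most
$q(2d(d^4+1)+1)H$ there. The product of the conjugates is a nonzero element of
$\mathcal{R}$, and its order at $z=0$ does not exceed its degree. Since
$q\binom nq\le d^{p+1}$, we obtain
\begin{equation}\label{liou}
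v(\Phi)\le N_1:=d^{p+1}(2d^5+2d+1)H .
\end{equation}

{\it Step 4: correction of $w$.}
Let $w$ be as in $(*)$, and put $y=\iota w$. By (\ref{cC}),
$v(\pi A_iy)\ge l+N$. The matrices $g^{-1}A_ig$ lie in $\fL$ and have $v\ge0$.
For $y_1=U^{-1}gy$ we have
$$\Pi A_i\Pi y_1=z^{2b(n-q)}\,Ug\,\pi(g^{-1}A_ig)y ,$$
so Step~1 gives $v(\mathcal{S}y_1)\ge l+N-d^2H$. By Cramer's rule and
(\ref{liou}), there is $y_2$ with
$$\mathcal{S}y_2=0,\qquad v(y_1-y_2)\ge l+N-d^2H-N_1 .$$
Put $y_*=g^{-1}Uy_2$ and $w_*=\hat\pi y_*$. Then $\pi\fL\pi y_*=0$, so all
$\nabla_\mu^jc_a$ annihilate $w_*$ by (\ref{cC}). Moreover
$w-w_*=\hat\pi(y-y_*)$ and $v(\hat\pi)\ge-d^2-b\ge-H$. Since
$$(d^2+1)H+N_1\le3d^{p+6}H=N,$$
we conclude that $v(w-w_*)\ge l$.

It remains to descend from $\bF$ to $K((z))$. Drop the fractional powers of
$z$ and apply a $K$-linear projection $\tilde K\to K$ to the coefficients.
This is a $K((z))$-linear projection $\bF\to K((z))$ that does not lower $v$.
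It takes $w_*$ to the element of $\cN$ required in $(*)$. $\square$

\medskip
\noindent{\it Remark 1.} Let $\Omega=0$, and suppose that $Q_0$ and all
columns of $G$ pass the test. Then $\fR^j(Q_0)$ is local for \emph{every}
choice of integration constants. Indeed, a change of constants at one step
adds $Gc(t)$, and this vector starts an infinite local chain of its own.

\noindent{\it Remark 2.} The theorem covers any Lenard--Magri recursion
$\mathfrak{B}(F_{j+1})=\mathfrak{A}(F_j)$ with matrix differential operators,
Hamiltonian or not, in which $\mathfrak{B}$ has order $l\ge1$ and an
invertible leading coefficient. Let $\fE$ be the quotient in the right
division of $\mathfrak{A}$ by $\mathfrak{B}$. Then $Q_j=\mathfrak{A}(F_j)$ and
$w_j=(F_{j+1},\dots,D^{l-1}F_{j+1})$ obey relations of the form (\ref{chain}).

\noindent{\it Remark 3.} Let $\mathfrak{K}$ be a further weakly nonlocal
operator, for instance an inverse Noether operator as in
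\cite[Corollary~2]{s04}. Append its covectors to $\Gamma$, and pad $G$ and
$\Omega$ with zeros. The theorem then tests for an infinite local chain along
which all $\mathfrak{K}(Q_j)$ can be computed in $\cA$ as well.

\medskip
The test can be performed without any integration.

\begin{cor}\label{c_dec}
The seed $Q_0$ starts an infinite local chain if and only if the finite linear
system
$$(\nabla_\mu^jc_a)\,w=0\ \mbox{ modulo } z^{N+1},\qquad j<d^2,\quad
a=1,\dots,s,$$
has a solution $w\in K[z]^q$ with $w|_{z=0}=e$. In particular, the question is
decidable when the data are rational functions over $\mathbb{Q}$.
\end{cor}
\noindent{\it Proof.}
Necessity is Lemma~\ref{l_obs}(i). Conversely, $(*)$ with $l=1$ gives an
element of $\cN$ congruent to $e$. As $e$ solves $Dw=\mu w$ modulo $z$,
Lemma~\ref{l_obs}(ii) applies. $\square$

\medskip
For recursion operators the chain can be taken to consist of symmetries,
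although the integration constants depend on $t$.

\begin{cor}\label{c_sym}
Let $\Omega=0$. Let the columns of $G$, and also the rows of $\Gamma$, be
linearly independent over functions of $t$. Let $\fR$ be a recursion operator
and $Q_0$ a symmetry of an arbitrary evolution system $u_t=F$, $F\in\cA^s$.

If $Q_0$ starts a local chain of length $N$, then it starts an infinite local
chain of symmetries.
\end{cor}
\noindent{\it Proof.}
Put $D_tf=\p f/\p t+f'[F]$ and $\Lambda=D_t-F'$. Write
$F'\circ G=F'(G)+\mathfrak{B}\circ D$ and
$\Gamma\circ F'=D\circ\mathfrak{J}+\hat\Gamma$, where
$\mathfrak{B},\mathfrak{J}$ are differential operators and $\hat\Gamma$ is a
matrix. The equation $D_t(\fR)=[F',\fR]$ splits into
$$
D_t(\fE)-[F',\fE]=\mathfrak{B}\circ\Gamma-G\mathfrak{J},\qquad
\Lambda(G)D^{-1}\circ\Gamma+GD^{-1}\circ(D_t\Gamma+\hat\Gamma)=0 .
$$
By the usual Wronskian argument, $\sum f_iD^{-1}\circ g_i=0$ implies
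$\sum f_i\otimes g_i=0$ over $\ker D$. Hence $\Lambda(G)=G\alpha$ and
$D_t\Gamma+\hat\Gamma=-\alpha\Gamma$ for a matrix $\alpha(t)$. These
identities persist when we append $Q_0$ to $G$ and pad $\alpha$ and
$\mathfrak{J}$ with zeros. Substitution now shows that
$$(Q,w)\mapsto(\Lambda Q,\ D_tw+\alpha w-\mathfrak{J}Q)$$
maps solutions of (\ref{sys}) to solutions.

By Lemma~\ref{l_obs}, the solutions over $\cA[[z]]$ are given by $w=Wc(t,z)$.
So this map has the form $c\mapsto\p c/\p t+\beta(t,z)c$, with $\beta$ a power
series in $z$. Theorem~\ref{th_main} provides a solution with $w\equiv e$. Its
image vanishes modulo $z$, since $\alpha e=0$. Solve $\p c/\p t+\beta c=0$
with the same value of $c$ at one moment of time. The new solution still has
$w\equiv e$, and it satisfies $\Lambda Q=0$. Its appended component is
independent of $t$, so division by it preserves this equation. $\square$

\section{An algebraic criterion for operators\\ with nondegenerate leading
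coefficient}

Now let $\det a_r\neq0$. No elimination is needed in this case, and $\Theta$
can be approximated explicitly. Put $\zeta=z^{1/r}$, $n=rs+q$, and use the
rescaled unknowns
$$\psi=(Q,\ \zeta DQ,\ \dots,\ \zeta^{r-1}D^{r-1}Q,\ w).$$
Then (\ref{sys}) reads $D\psi=M\psi$, where $\zeta M$ is polynomial in
$\zeta$. Its value $M_0$ at $\zeta=0$ is the map
$$(\psi_0,\dots,\psi_{r-1},w)\mapsto
(\psi_1,\dots,\psi_{r-1},a_r^{-1}\psi_0,0).$$
Let $M_*$ be the semisimple part of $M_0$; it equals $M_0$ if $a_r$ is
diagonalizable. Define $\nabla$, $C_a$ and $\fL$ as before, over $K(\zeta)$.

\begin{theo}\label{th_alg}
Let $\fR$ have the form (\ref{ro}) with $\det a_r\neq0$. Then there is
$Z\in\Mat_n(K[\zeta])$ such that
$$[Z,\fL]\subset\fL,\qquad Z|_{\zeta=0}=M_* .$$
Take any such $Z$, and let $\pi_Z$ be its spectral projector for the $q$
eigenvalues that vanish at $\zeta=0$.

The seed $Q_0=Ge$ starts an infinite local chain if and only if the linear
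algebraic system
\begin{equation}\label{alg}
\pi_Zy=y,\qquad\pi_ZAy=0\quad\mbox{for all } A\in\fL
\end{equation}
has a solution $y\in K[[\zeta]]^n$ with $y|_{\zeta=0}=(0,\dots,0,e)$.
\end{theo}
\noindent{\it Proof.}
Repeat the proof of Lemma~\ref{l_split} with $h=1/r$, taking for $\ell$ the
coefficient of $\zeta^{-1}$. The $\ell(\theta_i)$ are the eigenvalues of
$M_0$, so exactly $q$ of them vanish. At least $q$ of the $\theta_i$ lie in
$\cO$, since there are $q$ independent solutions in $\bF^n$. Hence $\ell$
vanishes on no $\theta_i\notin\cO$, as required.

Now $\ell(\theta_i)\ne\ell(\theta_j)$ implies $v(\theta_i-\theta_j)=-h$. So
(\ref{rec}) gives $v(S)\ge0$ and $v(\hat M)\ge-h$, and Lemma~\ref{l_split}
holds with $b=0$. The constant term of $\zeta\hat M$ is triangular and
commutes with its own diagonal $\diag(\ell(\theta_i))$. This diagonal is
therefore its semisimple part. Since $\zeta\hat M\equiv P^{-1}M_0P$, we get
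$\Theta\equiv M_*$.

As in Step~2 above, $\fn\cap\Mat_n(\cO)$ has an $\cO$-basis of matrices over
$K[\zeta]$. It contains $\Theta$, so $M_*$ is a combination of their values at
$\zeta=0$. The coefficients can be taken in $K$, because $M_*$ is defined over
$K$. This gives $Z$.

For any such $Z$, Lemma~\ref{l_rig} applies with $b=0$. By (\ref{cC}), the
solutions of (\ref{alg}) over $\bF$ are the vectors $g\iota w$ with $w$ in the
$\bF$-span of $\cN$. Also $g\iota\equiv(0;\dots;0;1)$, and $\pi_Z$ is defined
over $K((\zeta))$ by Hensel's lemma. Descending as in Step~4, we see that the
required $y$ exists if and only if $\cN$ contains a vector $w\equiv e$. By
Lemma~\ref{l_obs}, this is equivalent to the existence of an infinite local
chain. $\square$

\medskip
Sometimes $\fL$ need not be computed at all.

\begin{cor}\label{c_sing}
Let $\det a_r\ne0$, $\Omega=0$, $p=q=1$ and $Q_0=G$. Suppose that a
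$\nabla$-stable Lie algebra $\mathfrak{g}\subset\Mat_n(K(\zeta))$ consists of
singular matrices. Suppose also that it contains all $C_a$ and a polynomial
matrix $Z$ with $Z|_{\zeta=0}=M_*$.

Then $\fR^j(G)$ is local for all $j\in\mathbb{N}$.
\end{cor}
\noindent{\it Proof.}
Zero is a simple eigenvalue of $Z$, so the adjugate of $Z$ is a nonzero
multiple of the rank one projector $\pi_Z$. For $A\in\mathfrak{g}$,
differentiating $\det(Z+\tau A)=0$ at $\tau=0$ gives $\tr(\pi_ZA)=0$. Thus
$\pi_Z\mathfrak{g}\pi_Z=0$. Lemma~\ref{l_rig}, with $b=0$ and $\mathfrak{M}$
the $\bF$-span of $\mathfrak{g}$, gives $\pi\mathfrak{g}\pi=0$. By (\ref{cC}),
all $c_a$ vanish. It remains to apply Lemma~\ref{l_obs}(ii) and Remark~1.
$\square$

\section{Examples}

We begin with the lower bound. Let $s=p=1$, $m\ge1$, and
$$\fR=x+D^{-1}\circ u_m,\qquad Q_0=1 .$$
Here $\mu=zu_m/(1-zx)$. Taking the logarithm of $w$, we see that a local chain
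of length $k$ exists if and only if $x^ju_m\in\Im D$ for all $j<k$. The
variational derivative of $x^ju_m$ is $(-D)^m(x^j)$, so this holds exactly for
$k\le m$. Thus $N$ cannot be replaced by any number smaller than $m+1$.
Padding with zeros gives the same conclusion for all $r,s,p$.

For the same operator, the seed $0$ starts arbitrarily long chains
$0,\dots,0,1,\fR(1),\dots,\fR^m(1)$ that cannot be continued. So the last
members of the chain in Theorem~\ref{th_main} do have to be discarded.

Late failure also occurs for recursion operators acting on symmetries.
Consider the system
$$u_t=u_2,\qquad f_t=-f_2,\qquad y_t=f_mu_1-f_{m+1}u$$
in three dependent variables $u,f,y$, and put $\mathfrak{H}=2tD+x$. We have
$[D_t-D^2,\mathfrak{H}]=0$ and $D\circ(f_mD-f_{m+1})=f_mD^2-f_{m+2}$. Hence
$$
\fR(X^1,X^2,X^3)=\big(\mathfrak{H}X^1,\ 0,\ D^{-1}(f_m\mathfrak{H}X^1)\big)
$$
is a recursion operator. It is weakly nonlocal with coefficients in
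$\cA_{m+1}$, because
$$D^{-1}\circ f_m\mathfrak{H}=2tf_m+D^{-1}\circ(xf_m-2tf_{m+1}).$$
Take the symmetry $Q_0=(1,0,f_{m-1})$. The function $\mathfrak{H}^j(1)$ is a
monic polynomial of degree $j$ in $x$. Therefore $Q_1,\dots,Q_{m-1}$ are
local, while $Q_m$ is not.

Finally, we illustrate the criterion of Section~4. For an arbitrary $f\in\cA$,
let $s=1$ and
$$\fR=D^2+4f+2D(f)D^{-1},\qquad Q_0=2D(f).$$
In terms of the $3\times3$ matrix units $E_{ij}$,
$$M=\zeta^{-1}E_{12}+(\zeta^{-1}-4\zeta f)E_{21}-2\zeta D(f)E_{23}+E_{31}.$$
The nondegenerate quadratic form
$2\zeta w\psi_1-\zeta^2\psi_0^2-(1-4\zeta^2f)w^2$ is a first integral of
$D\psi=M\psi$. So its orthogonal Lie algebra $\mathfrak{g}$ is
$\nabla$-stable. It consists of singular matrices, because the dimension is
odd. It contains $E_{13}+\zeta E_{21}$, and hence also
$$C=-2\sum_i(-\nabla)^i\Big(\frac{\p f}{\p u_i}\,(E_{13}+\zeta E_{21})\Big).$$
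It further contains $Z=E_{12}+(1-4\zeta^2f)E_{21}+\zeta E_{31}$, and
$Z|_{\zeta=0}=M_*$. By Corollary~\ref{c_sing}, all $\fR^j(Q_0)$ are local.
This agrees with what the substitution $u\mapsto f$ in the KdV hierarchy
gives, and the verification used no hereditariness, scaling or conserved
densities.

\end{document}
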